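\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diff}[1]{\mathrm{Diff}({\mathbb C}^{#1},0)}
\newcommand{\diffh}[1]{\widehat{\mathrm{Diff}}({\mathbb C}^{#1},0)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\M}{{\mathcal M}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Derived length in every dimension]
{The derived length of solvable groups of local biholomorphisms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 37F75, 20F16; Secondary: 32H50, 14E07, 20D10}
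\maketitle

\section*{Abstract}
We show that a solvable group of local or formal biholomorphisms of $(\C^{n},0)$ has derived length
at most $2n+1$. Hence $2n+1$ is the largest possible derived length for every $n \geq 2$. This was
known for $2 \leq n \leq 5$. The proof compares the action of the group on fields of formal first
integrals with actions of finite groups on line bundles over rationally connected varieties. We prove
that a finite solvable group acting faithfully on such a bundle, over a variety of dimension $e$, has
derived length at most $2e+2$.

\section{Introduction}
Let $\diff{n}$ be the group of germs of biholomorphisms fixing the origin of $\C^{n}$, and let
$\diffh{n}$ be its formal completion. Denote by $\ell(G)$ the derived length of a group $G$. We want
to calculate
\[ \psi(n) = \max \{ \ell(G) : G \text{ is a solvable subgroup of } \diff{n} \} . \]
Solvable groups of germs arise as holonomy groups of foliations with integrability properties, and as
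stabilizers in solvable analytic actions. For instance, they are used in Ghys' proof that nilpotent
groups of analytic diffeomorphisms of the sphere are metabelian \cite{Ghys}.

The model for the problem is the linear case, where Newman found the sharp bounds. We will use the
following form of his result on completely reducible groups.
\begin{teo}[{\cite{Newman}, cf. \cite[Theorem 3.9]{Manz-Wolf}}]
\label{teo:newman}
Let $H$ be a finite solvable completely reducible linear group of degree $r$ over any field. Then
$\ell(H) \leq \beta(r) := 8 + 5 \log_{9} (r/8)$.
\end{teo}

\strut

Let us review what is known about $\psi$. The equality $\psi(1)=2$ is classical
\cite[Theorem 6.10]{Ilya-Yako}. Martelo and Rib\'{o}n proved that $\psi(n)$ is finite. They obtained
the bound $2n$ for connected groups and the bound $2n-1$ for unipotent groups \cite{Martelo-Ribon}.
Rib\'{o}n \cite{Ribon:length} showed
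\begin{equation}
\label{equ:known}
2n+1 \leq \psi(n) \leq 2n-1 + \sigma(n)
\end{equation}
for $n \geq 2$, where $\sigma(n) \sim 5 \log_{9} n$ is the sharp bound for completely reducible linear
groups of degree $n$. He also proved $\psi(n)=2n+1$ for $2 \leq n \leq 5$. No value of $\psi(n)$ with
$n \geq 6$ was known, cf. the recent account of Furter and Hed\'{e}n \cite{Furter-Heden}. We close the
gap in (\ref{equ:known}).

\begin{main}
Let $G$ be a solvable subgroup of $\diffh{n}$. Then $\ell(G) \leq 2n+1$. As a consequence
$\psi(n)=2n+1$ for every $n \geq 2$.
\end{main}

An analytic diffeomorphism of a connected manifold is determined by its germ at a fixed point. So the
next result, proved for $n \leq 5$ in \cite{Ribon:length}, holds in every dimension.
\begin{cor}
A solvable group of real or complex analytic diffeomorphisms of a connected $n$-dimensional manifold,
with a common fixed point, has derived length at most $2n+1$.
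\end{cor}

\strut

Our starting point is the method that Rib\'{o}n used in \cite{Ribon:intersection} to bound
intersection multiplicities in dimension $2$. It builds on \cite{Martelo-Ribon, Ribon:length}. The
group is replaced with its Zariski closure, and the relevant part of its Lie algebra consists of
vector fields $fX$ with $X(f)=0$. Then there is a dichotomy
\cite[Proposition 5.1, Lemma 5.1]{Ribon:intersection}. Either $X$ has a non-constant first integral
that is a power series, or its first integrals are determined by their restriction to a divisor and
the problem is finite dimensional.

We carry out a similar analysis for every $G$-invariant formal foliation $D$, using the exceptional
divisor of the blow-up of the origin. We prove that the Lie algebra of $G^{(2c+1)}$ is tangent to $D$,
where $c$ is the codimension of $D$. The argument is an induction on $c$. It passes from $D$ to a
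larger foliation $D^{+}$, and there are two cases:
\begin{itemize}
\item Some first integral of $D^{+}$ has non-zero order. Then a suitable derived group fixes all first
integrals and acts linearly on a space of vector fields.
\item All non-zero first integrals of $D^{+}$ have order $0$. Then both the first integrals and the
vector fields are determined by their initial forms, and $G$ acts on them through its linear part.
\end{itemize}

In both cases we have to control a finite group acting on first integrals. This difficulty is the
source of the restriction $n \leq 5$ in \cite{Ribon:length}, where it suffices to consider fields of
transcendence degree at most $1$. Such fields are described by theorems of Mattei--Moussu and
Cerveau--Mattei. We do not describe the fields of first integrals in higher codimension. We only use
that their initial forms generate function fields of unirational varieties, together with the
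following result.

\begin{teo}
\label{teo:finite}
Let $Y$ be a rationally connected complex variety of dimension $e$. Let $F$ be a finite solvable group
acting faithfully, by bundle automorphisms, on a line bundle over $Y$. Then $\ell(F) \leq 2e+2$.
\end{teo}

The bound is attained for $e=1$ by the binary octahedral group. For $e=2$ a better one follows from
\cite{Furter-Heden}, where finite solvable subgroups of the plane Cremona group are shown to have
derived length at most $4$. The Jordan property \cite{Prokhorov-Shramov, Birkar} provides some bound
for every $e$, but our induction requires the precise value $2e+2$.

The geometric input of Theorem \ref{teo:finite} is the divisibility of Chern numbers. For abelian
groups the argument is due to Koll\'{a}r and Zhuang \cite{Kollar-Zhuang}, see also
\cite{Haution:fixed}. For non-abelian $p$-groups we compare Chern numbers with the degrees of the
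representations that have a given central character. These degrees play a similar role in the work of
Karpenko and Merkurjev \cite{Karpenko-Merkurjev}. Haution \cite{Haution:essential} has related results
on derived lengths of actions on varieties with a Chern number prime to $p$.

\section{Notations}
We fix the notations and recall the properties of Zariski closures that we need.

\subsection{Formal functions and vector fields}
Let $\hat{\mathcal O} = \C[[x_1, \hdots, x_n]]$, with field of fractions $K$. We denote
$\Theta = \bigoplus_{j} K \, \partial / \partial x_j$. A formal diffeomorphism $\phi$ acts on $K$ by
$\phi \cdot f = f \circ \phi^{-1}$. It acts on $\Theta$ and its exterior powers by push-forward. The
linear part of $\phi$ is $j^{1} \phi$.

\begin{defi}
Given $f \in \hat{\mathcal O} \setminus \{0\}$, we denote by $\ini f$ its non-zero homogeneous part of
lowest degree, and by $\ord f$ this degree. We extend both notions multiplicatively to $K^{*}$, and we
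set $\ini 0 = 0$, $\ord 0 = \infty$. Thus $\ini f$ is a homogeneous element of
$\C(x) = \C(x_1, \hdots, x_n)$. The order of a multivector is the least order of its coefficients. Its
initial form consists of the initial forms of the coefficients of that order.
\end{defi}
For functions and multivectors we have $\ord (\phi \cdot \xi) = \ord \xi$ and
$\ini (\phi \cdot \xi) = j^{1} \phi \cdot \ini \xi$.

\begin{defi}
A {\it foliation} is a $K$-subspace $D$ of $\Theta$ that is closed under Lie brackets. Its codimension
is $n - \dim_{K} D$. Its field of first integrals is
\[ \M(D) = \{ f \in K : X(f)=0 \ \ \forall X \in D \} . \]
We say that $D$ has {\it order zero} if $\ord f =0$ for every non-zero $f \in \M(D)$. Otherwise we say
that $D$ has {\it positive order}.
\end{defi}

\subsection{Groups}
The derived series of a group $G$ is $G^{(0)}=G$, $G^{(1)}=G'$, $G^{(2)} = G''$, and so on. A section
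of $G$ is a quotient of a subgroup. The rank of a finite abelian group is its minimal number of
generators. We denote by $X^{2}$ the subgroup generated by the squares of the elements of $X$.

\begin{lem}
\label{lem:dense}
Let $H$ be a solvable linear algebraic group over an algebraically closed field of characteristic $0$.
Let $U$ be its unipotent radical. Then $H$ has a finite subgroup $F$ with $\ell(F) = \ell(H/U)$.
\end{lem}
\begin{proof}
A Levi subgroup of $H$ is of the form $T F_0$, where $T$ is a normal torus and $F_0$ is finite
\cite{Mostow}, \cite[Lemme 5.11]{Borel-Serre}. The finite groups $\{ t \in T : t^{k!}=1 \} F_0$ form an
increasing sequence whose union is Zariski dense in $T F_0$.
\end{proof}

\subsection{Zariski closure of a group of formal diffeomorphisms}
The following facts are proved in \cite{Martelo-Ribon, Ribon:length} and collected in
\cite[Section 6]{Ribon:intersection}. Let $G$ be a subgroup of $\diffh{n}$. Let $G_k$ be the Zariski
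closure of its image in the algebraic group of $k$-jets. The Zariski closure of $G$ is
$\overline{G} = \varprojlim G_k$, and $G$ is {\it pro-algebraic} if $G = \overline{G}$. The Lie algebra
of $G$ is
\[ {\mathfrak g} = \varprojlim \mathrm{Lie}(G_k) =
\{ X : \exp (tX) \in \overline{G} \ \ \forall t \in \C \} . \]
It consists of formal vector fields vanishing at the origin.
\begin{itemize}
\item The maps $\overline{G} \to G_k$ and ${\mathfrak g} \to \mathrm{Lie}(G_k)$ are surjective. In
particular $j^{1} G$ is an algebraic group if $G$ is pro-algebraic.
\item The set $\exp ({\mathfrak g})$ generates a finite index normal subgroup of $\overline{G}$.
\item We have $(G^{(j)})_k = (G_k)^{(j)}$. Hence $\ell (\overline{G}) = \ell(G)$, and ${\mathfrak g}$
is solvable if $G$ is.
\end{itemize}

\begin{lem}
\label{lem:lie}
Let $N$ be a subgroup of $\diffh{n}$ with Lie algebra ${\mathfrak n}$. Let $D$ be a foliation.
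\begin{enumerate}
\item[(a)] If $D$ is $N$-invariant, then it is $\overline{N}$-invariant and
$[{\mathfrak n}, D] \subset D$.
\item[(b)] Let $X \in \Theta$. If $\phi \cdot X - X \in D$ for all $\phi \in N$, then the same holds
for all $\phi \in \overline{N}$, and $[{\mathfrak n}, X] \subset D$.
\item[(c)] If $D$ is $N$-invariant and ${\mathfrak n} \subset D$, then $N$ acts on $\M(D)$ through a
finite group.
\item[(d)] If $\phi \cdot Y - Y \in D$ for all $\phi \in \overline{N}$ and $Y \in {\mathfrak n}$, then
the Lie algebra of $N'$ is contained in $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $D$ is the common kernel of some $1$-forms $\omega$ with coefficients in
$\hat{\mathcal O}$. Write $X = X_0/h$, where $h$ and the coefficients of $X_0$ are power series. The
conditions $\phi \cdot X \in D$ and $\phi \cdot X - X \in D$ read
\[ \omega (\phi \cdot X_0) = 0 \quad \text{and} \quad
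h \, \omega (\phi \cdot X_0) = (\phi \cdot h) \, \omega (X_0) \]
respectively. Each Taylor coefficient of these identities is an algebraic equation on a jet of $\phi$.
So the identities pass from $N$ to $\overline{N}$. By differentiating them along $\exp(tY)$, with
$Y \in {\mathfrak n}$, we get (a) and (b).

Let $f = g/h \in \M(D)$, with $g,h \in \hat{\mathcal O}$, and let $Y \in {\mathfrak n} \subset D$. Then
$h Y^{k}(g) = g Y^{k}(h)$ for every $k \geq 0$. Hence $\exp(Y)$ fixes $f$, and (c) follows.

Let $H$ be a complex linear algebraic group with identity component $H^{0}$. The Lie algebra of
$[H,H^{0}]$ is spanned by the elements $\mathrm{Ad}(h) Y - Y$, with $h \in H$ and
$Y \in \mathrm{Lie}(H)$. Moreover $[H,H^{0}]$ has finite index in $H'$ by Schur's theorem, since the
center of $H/[H,H^{0}]$ has finite index. Let $Z$ belong to the Lie algebra of $N'$. By applying these
remarks to $H=N_k$, we see that $Z$ has the same $k$-jet as a formal vector field in $D$. As $k$ is
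arbitrary, we get $\omega(Z)=0$ for all $\omega$. This proves (d).
\end{proof}

\section{Finite groups acting on rationally connected varieties}
In this section we obtain two restrictions on the groups in Theorem \ref{teo:finite}. It is convenient
to use birational language.

\begin{defi}
An {\it $e$-line} is a pair $(E,\Lambda)$, where $E$ is the function field of a rationally connected
complex variety of dimension at most $e$, and $\Lambda$ is a one-dimensional $E$-vector space. An
action of a group on $(E,\Lambda)$ consists of an action on $E$ by $\C$-automorphisms and a compatible
semilinear action on $\Lambda$. It is {\it faithful} if the action on $\Lambda$ is faithful.
\end{defi}

The rational sections of a line bundle as in Theorem \ref{teo:finite} form an $e$-line. Notice that
every subfield of $E$ containing $\C$ is again the function field of a rationally connected variety.
The same holds for the subfields of $\C(x)$ containing $\C$.

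Given a prime $p$, we denote $a_p = \lfloor e/(p-1) \rfloor$.

\begin{lem}
\label{lem:chern}
Let a finite group $F$ act on the function field $E$ of a rationally connected variety of dimension at
most $e$. Let $W$ be a smooth projective $F$-equivariant model of $E$, and let $p$ be a prime. There
exist a smooth projective $F$-variety $\tilde{W}$, of some dimension $m$, an equivariant morphism
$\pi : \tilde{W} \to W$, and $F$-linearized line bundles $L_1, \hdots, L_m$ on $\tilde{W}$ such that
\begin{itemize}
\item the intersection number $(L_1 \cdots L_m)$ is not divisible by $p^{a_p+1}$;
\item the elements that act trivially on $E$ act trivially on $\tilde{W}$ and on every $L_i$.
\end{itemize}
\end{lem}
\begin{proof}
Since $W$ is rationally connected, its Todd genus $\chi(W, {\mathcal O}_W)$ is $1$. The denominator of
the Todd polynomial of degree $k$ is $\prod_{q} q^{\lfloor k/(q-1) \rfloor}$, where $q$ runs over the
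primes \cite[Lemma 1.7.3]{Hirzebruch}. Hence some Chern number $c_I(W)$ is not divisible by
$p^{a_p+1}$.

Let $\tilde{W}$ be the bundle of complete flags in $TW$. The Chern roots of $\pi^{*} TW$ are the
classes of the tautological line bundles, which are $F$-linearized. Some monomial $\mu$ in these
classes satisfies $\pi_{*} \mu = \pm 1$. So $c_I(W) = \pm \int \pi^{*} c_I \cdot \mu$ is an integer
combination of intersection numbers of tautological line bundles. One of them is not divisible by
$p^{a_p+1}$.
\end{proof}

The next lemma is due to Koll\'{a}r and Zhuang. We include its short proof.
\begin{lem}[\cite{Kollar-Zhuang}]
\label{lem:abelian}
Let $A$ be a finite abelian $p$-group acting faithfully on a field $E$ as above. Then $A$ has a
subgroup of rank at most $e$ and index at most $p^{a_p}$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:chern} to $A$. Let $S$ be an irreducible subvariety of $\tilde{W}$ with
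stabilizer $A_S$. The abelian group $A_S$ has an eigenvector in the complex vector space of rational
sections of $L_i|_{S}$. The divisor of this section is $A_S$-invariant. By summing over the orbit of
$S$, we see that the intersection of $L_i$ with an $A$-invariant cycle is represented by an
$A$-invariant cycle.

Therefore $(L_1 \cdots L_m)$ is the degree of an invariant $0$-cycle. It follows that $A$ has an orbit
of size at most $p^{a_p}$ in $\tilde{W}$, and hence in $W$. The stabilizer of a point of this orbit acts
faithfully on the tangent space of $W$, so it has rank at most $e$.
\end{proof}

\begin{lem}
\label{lem:pgroup}
Let $P$ be a finite $p$-group acting faithfully on an $e$-line $(E,\Lambda)$. Then
$\ell(P) \leq a_p+1$.
\end{lem}
\begin{proof}
Let $C$ be a central subgroup of order $p$. We claim that $P$ has an irreducible representation of
degree at most $p^{a_p}$ that is non-trivial on $C$.

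If $C$ acts trivially on $E$, we define $(E_1, \Lambda_1) = (E,\Lambda)$. Otherwise we define
$E_1 = E^{C}$, and we let $\Lambda_1 \subset E$ be the eigenspace of a non-trivial character of $C$. It
is one-dimensional over $E_1$, and it is $P$-invariant because $C$ is central. In both cases $P$ acts on
the $e$-line $(E_1,\Lambda_1)$, the group $C$ acts trivially on $E_1$, and $C$ acts on $\Lambda_1$ by a
non-trivial character.

Let $W$ be a smooth projective equivariant model of $E_1$, and choose $s \in \Lambda_1 \setminus \{0\}$.
The double dual of the subsheaf $\sum_{g \in P} {\mathcal O}_W \, g(s)$ of the constant sheaf
$\Lambda_1$ is a $P$-linearized line bundle $L$. Consider $\tilde{W}$ and $L_1, \hdots, L_m$ as in
Lemma \ref{lem:chern}. The Riemann--Roch theorem gives
\[ (L_1 \cdots L_m) = \sum_{J \subset \{1, \hdots, m\}} (-1)^{|J|} \,
\chi \Big( \tilde{W}, \ \pi^{*} L \otimes \bigotimes_{j \in J} L_j^{-1} \Big) . \]
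Every cohomology group on the right is a representation of $P$ on which $C$ acts by a non-trivial
character. So one of their irreducible constituents has degree not divisible by $p^{a_p+1}$. This
degree is a power of $p$, and the claim follows.

Every non-trivial normal subgroup of $P$ contains a central subgroup of order $p$. Thus the kernels of
the irreducible representations of degree at most $p^{a_p}$ have trivial intersection. An irreducible
representation of degree $p^{b}$ is monomial, and a Sylow $p$-subgroup of the symmetric group of degree
$p^{b}$ has derived length $b$. Hence the image of the representation has derived length at most $b+1$.
\end{proof}

\begin{defi}
A finite group $F$ is {\it $e$-admissible} if it has a central subgroup $Z$ such that, for every prime
$p$,
\begin{enumerate}
\item[(A)] every $p$-subgroup of $F$ has derived length at most $a_p+1$;
\item[(B)] every abelian $p$-section of $F/Z$ has a subgroup of rank at most $e$ and index at most
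$p^{a_p}$.
\end{enumerate}
\end{defi}
\begin{rem}
\label{rem:admissible}
Quotients of $e$-admissible groups are $e$-admissible. By (B), the elementary abelian $p$-sections of
$F/Z$ have rank at most $e+a_p$. The same bound holds for the non-central $p$-chief factors of $F$,
since they are isomorphic to chief factors of $F/Z$.
\end{rem}

\begin{pro}
\label{pro:admissible}
A finite group $F$ acting faithfully on an $e$-line $(E,\Lambda)$ is $e$-admissible.
\end{pro}
\begin{proof}
Let $Z$ be the kernel of the action on $E$. It acts on $\Lambda$ by complex roots of unity, so it is
central. Property (A) is Lemma \ref{lem:pgroup}. A section $U/N$ of $F/Z$ acts faithfully on $E^{N}$.
Thus (B) follows from Lemma \ref{lem:abelian}.
\end{proof}

\section{The derived length of admissible groups}
This section concerns only finite groups. Its goal is the following result, which implies Theorem
\ref{teo:finite} by Proposition \ref{pro:admissible}.

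\begin{pro}
\label{pro:length}
A solvable $e$-admissible group $F$ satisfies $\ell(F) \leq 2e+2$.
\end{pro}

We will use the following fact \cite[VI.5.4]{Huppert}. If $F$ is solvable and $O_{p'}(F)=1$, then
$O_p(F)$ is the intersection of the centralizers of the $p$-chief factors of $F$. The action of $F$ on
most chief factors is controlled by Theorem \ref{teo:newman}. The function $\beta$ is increasing, and
\begin{equation}
\label{equ:beta}
\lfloor \beta(r) \rfloor \leq r+2 \ \ (r \geq 1), \quad
\lfloor \beta(r) \rfloor \leq r+1 \ \ (r \geq 5), \quad
\lfloor \beta(2r) \rfloor \leq r+1 \ \ (r \geq 8).
\end{equation}
Small chief factors require better estimates.

\subsection{Linear groups of small degree}
\begin{lem}
\label{lem:small}
Let $H$ be an irreducible solvable subgroup of $\mathrm{GL}(r,{\mathbb F}_p)$. If $p=r=3$, then
$\ell(H) \leq 3$. If $p=2$ and $r \leq 14$, then $\ell(H) \leq f(r)$, where
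\[
\begin{array}{c|cccccccccccccc}
r & 1&2&3&4&5&6&7&8&9&10&11&12&13&14 \\ \hline
f(r) & 0&2&2&3&2&6&2&5&4&4&2&7&2&4
\end{array}
\]
Moreover, if $p=2$ and $r=6$, then $H^{(4)}$ has odd order.
\end{lem}
\begin{proof}
Suppose that $H$ is primitive. We use the structure theorem for primitive solvable linear groups
\cite[\S\S 19--20]{Suprunenko}, \cite[\S\S 1--2]{Manz-Wolf}. It provides normal subgroups
$U \subset B \subset A$ of $H$, and integers $b$ and $t = \prod q_i^{k_i}$ (the $q_i$ are distinct
primes), with these properties:
\begin{itemize}
\item $U$ is cyclic, of order prime to $p$, and central in $B$;
\item $B/U$ is abelian of order $t^{2}$, and $H/A$ is abelian;
\item $A/B$ embeds in $\prod \mathrm{Sp}(2k_i, {\mathbb F}_{q_i})$;
\item $bt$ divides $r$, and every $q_i$ divides $p^{b}-1$.
\end{itemize}
If $t=1$, then $\ell(H) \leq 2$. This is always the case for $p=r=3$. Let $p=2$, $r \leq 14$ and $t>1$.
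Then $t$ is odd and $b \geq 2$, so $t \leq 7$. The values $t=5$ and $t=7$ would force $r \geq 20$ and
$r \geq 21$. Hence $t=3$, $b$ is even and $r \in \{6,12\}$. The group
$\mathrm{Sp}(2,{\mathbb F}_3)$ has derived length $3$. So $H^{(4)}$ is contained in the metabelian
group $B$, which has odd order.

Suppose that $H$ is imprimitive. Then $H$ embeds in a wreath product $H_1 \wr S$. Here $S$ is a
primitive solvable permutation group of degree $k>1$, and $H_1$ is an irreducible solvable group of
degree $r/k$. For $p=r=3$ we get $\ell(H) \leq 1+2$. For $p=2$ we have $r/k \geq 2$, since otherwise $H$
would permute a basis and fix its sum. Thus $k$ is $2$, $3$, $4$, $5$ or $7$, and $\ell(S)$ is at most
$1$, $2$, $3$, $2$ or $2$ respectively. The table follows by induction from
$\ell(H) \leq f(r/k) + \ell(S)$. For $r=6$ this inequality gives $H^{(4)}=1$.
\end{proof}

\subsection{Chief factors of rank six}
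The value $f(6)=6$ is too large for the direct argument in the next subsection when $e$ is $3$ or $4$.
We treat these cases by showing that there are few chief factors of rank $6$.

Let a group $R$ of odd order act on a $2$-group $X$. Recall that $X=[X,R] \, C_X(R)$ and
$[[X,R],R]=[X,R]$. The product is direct if $X$ is abelian. Moreover, fixed points of $R$ in a quotient
of $X$ lift to fixed points in $X$.

\begin{lem}
\label{lem:six}
Let $e \in \{3,4\}$. Let $F$ be a solvable $e$-admissible group with $O_{2'}(F)=1$. Then
$\ell(F) \leq 2e+2$.
\end{lem}
\begin{proof}
Denote $P=O_2(F)$ and $N=F^{(e+1)}$. We have to prove $N^{(e+1)}=1$. The non-central $2$-chief factors
of $F$ have rank at most $2e$. By Lemma \ref{lem:small}, the group $N$ centralizes those of rank
different from $6$, and it acts on those of rank $6$ through groups of odd order. Moreover $F^{(6)}$
centralizes all of them. Hence $NP/P$ has odd order and $N^{(5-e)} \subset P$.

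Write $N=QR$, where $Q = N \cap P$ and $R$ is a Hall subgroup of odd order. Then $R^{(5-e)}=1$. The
Frattini argument gives $F = P \, N_F(R)$. Denote $T=[Q,R]$ and $C=C_Q(R)$, so that $N=TRC$. The group
$O=TR$ is generated by the elements of odd order of $N$. So $O$ and $T = O \cap P$ are normal in $F$.

\strut

{\it Step 1: reduction to a property of $T$.} We define $T[0]=T$ and $T[m+1]=[T[m],P]$. Let
$\gamma_1 = P, \gamma_2, \hdots$ be the lower central series of $P$. We have
\[ T[m] \subset \gamma_{m+1}, \quad C^{(j)} \subset \gamma_{2^{j}}, \quad
[T[m], \gamma_j] \subset T[m+j] . \]
Since $R$ and $C$ commute, $N^{(5-e)}$ is contained in $T C^{(5-e)}$. By induction on $i$ we obtain
\[ N^{(5-e+i)} \subset T[2^{i}-1] \, C^{(5-e+i)} . \]
Take $i=2e-4$. Property (A) gives $C^{(e+1)}=1$. So it suffices to show $T[3]=1$ if $e=3$, and
$T[15]=1$ if $e=4$.

Since $Z$ is central, it is enough to prove in $F/Z$ that
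\begin{equation}
\label{equ:goal}
T[2]=1 \ \text{ if } e=3, \qquad T[14]=1 \ \text{ if } e=4 .
\end{equation}
From now on we work in $F/Z$ and keep the same letters. Every elementary abelian $2$-section has rank
at most $2e \leq 8$. Every $2$-chief factor that is not centralized by $R$ has rank $6$.

\strut

{\it Step 2: a series in $T$.} We define normal subgroups of $F$ by
\[ X_0 = T, \qquad Y_i = [X_i,P] X_i^{2}, \qquad X_{i+1} = [Y_i, O] . \]
We have $[X_i,O]=X_i$ for every $i$, because $O$ is generated by elements of odd order. Let $k$ be the
first index such that $X_k=1$, and let $i<k$.

The group $O$ acts on $X_i/Y_i$ through $R$. Hence $R$ has no non-trivial fixed point in $X_i/Y_i$, and
every chief factor in it has rank $6$. The bound on ranks shows that $X_i/Y_i$ is a single chief factor
of rank $6$. Since $T=[T,R]$, the same argument applies to $T/T^{2}$. Thus $Y_0=T^{2}$.

We claim that $Y_i/X_{i+1}$ is elementary abelian and centralized by $P$. Let us calculate modulo
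$X_{i+1}$. Then $O$ centralizes $Y_i$, and $X_i \subset T \subset O$. So the commutator map
$X_i \times T \to Y_i$ is bimultiplicative and trivial on $Y_i \times T$. Its values have order at most
$2$, and it factors through $X_i/Y_i \times T/T^{2}$, where $P$ acts trivially. Therefore $[X_i,T]$ is
elementary abelian and centralized by $P$. The abelian group $X_i/[X_i,T]$ is equal to its commutator
with $R$, so it has no non-trivial $R$-fixed point. This forces $Y_i=[X_i,T]$ and proves the claim.

Set $S_{2i}=X_i$ and $S_{2i+1}=Y_i$. The factors of the series $(S_m)$ are elementary abelian and
centralized by $P$. In particular $T[2k]=1$. Define $P_1=P$ and $P_{j+1}=[P_j,P]P_j^{2}$. Any normal
series with this property satisfies
\begin{equation}
\label{equ:shift}
[S_m, P_j] \subset S_{m+j} .
\end{equation}
This follows by induction on $j$ from the three subgroups lemma and the identity
$[s,x^{2}]=[s,x]^{2} [[s,x],x]$. Since $X_i \subset P_{i+1}$, we obtain $X_i' \subset S_{3i+1}$.

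\strut

{\it Step 3: abelian pieces of the series are short.} Suppose that $X_i/X_{i+h}$ is abelian and
$i+h \leq k$. We claim that
\begin{equation}
\label{equ:short}
h(6-e) \leq e .
\end{equation}
Consider the $N_F(R)$-module $B=[X_i/X_{i+h},R]$. Its composition factors are the groups $X_j/Y_j$ with
$i \leq j < i+h$. They are irreducible because $F = P \, N_F(R)$. The module $B/B^{2}$ has rank at most
$8$, so it is irreducible. The successive quotients of $B \supset B^{2} \supset (B^{2})^{2} \supset
\cdots$ are images of $B/B^{2}$. Hence $B$ is isomorphic to $({\mathbb Z}/2^{h})^{6}$. A subgroup of $B$
of rank at most $e$ has index at least $2^{h(6-e)}$. Now (\ref{equ:short}) follows from (B).

\strut

{\it Step 4: proof of (\ref{equ:goal}).} Let $e=4$. We have $X_5' \subset S_{16}=X_8$. So
(\ref{equ:short}) with $h=3$ excludes $k \geq 8$. Hence $T[14]=1$.

Let $e=3$. We can suppose $k \geq 2$. For $1 \leq i \leq k-1$, the group $Y_{i-1}/Y_i$ is the direct
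product of its central subgroup $X_i/Y_i$ and the fixed subgroup of $R$. The latter is isomorphic to
$Y_{i-1}/X_i$. This product is elementary abelian, so its rank is at most $6$, and $Y_{i-1}=X_i$. The
group $X_{k-1}$ is abelian, since $X_{k-1}' \subset S_{3k-2} = 1$. Thus it is isomorphic to
$(X_{k-1}/Y_{k-1}) \times Y_{k-1}$, and we get $Y_{k-1}=1$ in the same way.

Therefore the series $(X_i)$ itself has elementary abelian factors centralized by $P$. By applying
(\ref{equ:shift}) to this series we obtain $X_1' \subset X_3$. So (\ref{equ:short}) with $h=2$ excludes
$k \geq 3$. Hence $k=2$ and $T[2]=1$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Proposition \ref{pro:length}]
If $e=0$, then $F=Z$ is abelian. Let $e \geq 1$. The group $F$ embeds in $\prod_p F/O_{p'}(F)$. By
Remark \ref{rem:admissible} we can suppose $O_{p'}(F)=1$ for some prime $p$. Denote $a=a_p$ and
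$s = \ell (F/O_p(F))$. Property (A) gives $\ell(F) \leq s+a+1$. So it suffices to show
\[ s \leq 2e+1-a . \]
The number $s$ is the largest derived length of the groups induced by $F$ on its $p$-chief factors. The
non-trivial ones are irreducible subgroups of $\mathrm{GL}(r,{\mathbb F}_p)$ with $r \leq e+a$. Hence
$s \leq \beta(e+a)$ by Theorem \ref{teo:newman}.

Suppose that $p$ is odd. If $2a<e$, then (\ref{equ:beta}) gives $s \leq e+a+2 \leq 2e+1-a$. Otherwise
$p=3$ and $e=2a$. If $a \geq 2$, then $e+a \geq 6$ and $s \leq e+a+1 = 2e+1-a$. If $a=1$, then
$r \leq 3$, and $s \leq 4 = 2e+1-a$ by Lemma \ref{lem:small} and $\beta(2)<5$.

Suppose $p=2$, so that $a=e$ and $r \leq 2e$. The inequality $s \leq e+1$ follows from
(\ref{equ:beta}) if $e \geq 8$, and from Lemma \ref{lem:small} if $e \in \{1,2,5,6,7\}$. For
$e \in \{3,4\}$ the proposition is Lemma \ref{lem:six}.
\end{proof}

We will apply the result in the following form. It is a consequence of Lemma \ref{lem:dense} and
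Propositions \ref{pro:admissible} and \ref{pro:length}.
\begin{cor}
\label{cor:algebraic}
Let $H$ be a solvable complex linear algebraic group that acts faithfully, as an abstract group, on an
$e$-line. Then $H^{(2e+2)}$ is contained in the unipotent radical of $H$.
\end{cor}

\section{Invariant foliations and their first integrals}
In this section $G$ is a solvable pro-algebraic subgroup of $\diffh{n}$. We denote by
${\mathfrak g}_j$ the Lie algebra of $G^{(j)}$, and by $H$ the algebraic group $j^{1} G$. We study the
action of $G$ on the first integrals of an invariant foliation, and then on vector fields that are
transversal to it.

\subsection{The action on first integrals}
\begin{lem}
\label{lem:trdeg}
Let $D$ be a foliation of codimension $c$. If $f_1, \hdots, f_k \in \M(D)$ have algebraically
independent initial forms, then $k \leq c$.
\end{lem}
\begin{proof}
The $k$-form $d (\ini f_1) \wedge \cdots \wedge d (\ini f_k)$ is non-zero. A partial derivative lowers
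the order by at most $1$. So this form is the part of lowest order of
$df_1 \wedge \cdots \wedge df_k$. Hence $df_1, \hdots, df_k$ are linearly independent over $K$, and
they vanish on $D$.
\end{proof}

\begin{pro}
\label{pro:positive}
Let $D$ be a $G$-invariant foliation of codimension $c$ and positive order. Suppose
${\mathfrak g}_{2c+1} \subset D$. Then $G^{(2c+1)}$ acts trivially on $\M(D)$.
\end{pro}
\begin{proof}
Denote $\M = \M(D)$. Let $\nu$ be the least positive order of an element of $\M$. We define
\[ E = \{ \ini f : f \in \M, \ \ord f = 0 \} \cup \{0\}, \quad
\Lambda = \{ \ini f : f \in \M, \ \ord f = \nu \} \cup \{0\} . \]
Then $E$ is a subfield of $\C(x)$, and $\Lambda$ is one-dimensional over $E$. A non-zero element of
$\Lambda$ is transcendental over $E$ by homogeneity. So $(E,\Lambda)$ is a $(c-1)$-line by Lemma
\ref{lem:trdeg}.

The group $G$ acts on $(E,\Lambda)$ through $H$. The kernel $H_1$ of the action of $H$ is closed, since
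it is the stabilizer of a family of rational functions. The image of $G^{(2c+1)}$ in $H/H_1$ is finite
by Lemma \ref{lem:lie}(c). It is unipotent by Corollary \ref{cor:algebraic}. Hence it is trivial.

Let $\phi \in G^{(2c+1)}$. The initial forms of the elements of $\M$ belong to the field generated by
$\Lambda$, so $j^{1} \phi$ fixes all of them. Let $q$ be the order of the action of $\phi$ on $\M$.
Given $f \in \M$, the element $h = \phi \cdot f - f$ satisfies $\sum_{i=0}^{q-1} \phi^{i} \cdot h = 0$.
All the terms of this sum have initial form $\ini h$. We deduce $q \ini h=0$, and then $h=0$.
\end{proof}

\subsection{Blocks}
The following notion replaces the Lie algebras $\{ fX : X(f)=0 \}$ of the two-dimensional theory.

\begin{defi}
Let $D$ be a $G$-invariant foliation. A {\it block} over $D$ is a $G$-invariant complex subspace
${\mathfrak a}$ of $\Theta$ such that ${\mathfrak a} \not\subset D$ and
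$[{\mathfrak a}, {\mathfrak a} + D] \subset D$. Its rank is $\dim_K (D + K {\mathfrak a})/D$. A block is
{\it minimal} if it has the least rank among the blocks over $D$.
\end{defi}

Let $D$ have codimension $c$, and fix a minimal block ${\mathfrak a}$ of rank $d$ over $D$. Then
$D^{+} = D + K {\mathfrak a}$ is a $G$-invariant foliation of codimension $c^{+}=c-d$. We denote
$\M = \M(D^{+})$ and
\[ V = \{ Y + D \in D^{+}/D : [Y, {\mathfrak a} + D] \subset D \} . \]
The set $V$ is well-defined and $G$-invariant, and it contains the image of ${\mathfrak a}$.

\begin{lem}
\label{lem:block}
$V$ is an $\M$-vector space of dimension $d$, on which $G$ acts semilinearly. Its only $G$-invariant
$\M$-subspaces are $0$ and $V$.
\end{lem}
\begin{proof}
Choose $X_1, \hdots, X_d \in {\mathfrak a}$ whose classes form a $K$-basis of $D^{+}/D$. Given
$Z \in {\mathfrak a} + D$ and $f_1, \hdots, f_d \in K$, we have
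\[ \Big[ Z, \sum f_i X_i \Big] \equiv \sum Z(f_i) X_i \pmod{D} . \]
Hence $V = \bigoplus \M \, (X_i + D)$.

Let $V_1$ be a non-zero invariant $\M$-subspace, and let ${\mathfrak b} \subset D^{+}$ be its preimage.
Every $Z \in {\mathfrak b}$ annihilates $\M$ and satisfies $[Z, {\mathfrak a} + D] \subset D$. It
follows that $[{\mathfrak b}, {\mathfrak b} + D] \subset D$. So ${\mathfrak b}$ is a block of rank
$\dim_{\M} V_1$. Minimality implies $V_1=V$.
\end{proof}

\begin{pro}
\label{pro:block}
Suppose ${\mathfrak g}_{2c^{+}+1} \subset D^{+}$. Then $G^{(2c)}$ acts trivially on $V$.
\end{pro}
The proof depends on the order of $D^{+}$.

\begin{proof}[Proof when $D^{+}$ has positive order]
The group $N = G^{(2c^{+}+1)}$ acts trivially on $\M$ by Proposition \ref{pro:positive}. So it acts on
$V$ as a group $\Gamma \subset \mathrm{GL}(d,\M)$, which is normalized by the action of $G$. Since
$G^{(2c)} = N^{(2d-1)}$, we have to show $\ell (\Gamma) \leq 2d-1$. This is clear for $d=1$.

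Let $d=2$, and let $\Gamma_1$ be the image of $\Gamma$ in $\mathrm{PGL}(2,\M)$. In characteristic $0$, a
solvable subgroup of $\mathrm{PGL}(2)$ is either metabelian or isomorphic to the symmetric group
${\mathfrak S}_4$. Suppose that $\Gamma_1$ is isomorphic to ${\mathfrak S}_4$. Conjugation defines a
homomorphism $G \to \mathrm{Aut}(\Gamma_1) \simeq {\mathfrak S}_4$ whose restriction to $N$ is
surjective. This is impossible, because $N \subset G'$. Hence $\Gamma_1$ is metabelian and
$\ell(\Gamma) \leq 3$.

Let $d \geq 3$. The sum of the irreducible $\Gamma$-submodules of $V$ is $G$-invariant. So $\Gamma$ is
completely reducible by Lemma \ref{lem:block}. As the characteristic is $0$, the Zariski closure of
$\Gamma$ over an algebraic closure of $\M$ has trivial unipotent radical. Lemma \ref{lem:dense},
Theorem \ref{teo:newman} and (\ref{equ:beta}) give $\ell(\Gamma) \leq d+2 \leq 2d-1$.
\end{proof}

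\begin{proof}[Proof when $D^{+}$ has order zero]
In this case $\ini : \M \to \C(x)$ is an embedding of fields. So $\M$ is the function field of a
unirational variety, whose dimension is at most $c^{+}$ by Lemma \ref{lem:trdeg}.

\strut

{\it Step 1: $G$ acts on $V$ through $H$.} Let $\Delta$ be a generator of $\bigwedge^{n-c} D$ whose
coefficients are power series without a common factor. Given $\phi \in G$ we have
$\phi \cdot \Delta = u_{\phi} \Delta$ for a unit $u_{\phi}$ of $\hat{\mathcal O}$. The polynomial
multivector $\ini \Delta$ is an eigenvector of $j^{1} \phi$ with eigenvalue $u_{\phi}(0)$. Thus
$u_{\phi}(0)=1$ if $j^{1} \phi$ is unipotent.

For $v \in V$ the multivector $v \wedge \Delta$ is well-defined, and it vanishes only if $v=0$. We
define $\ord v = \ord (v \wedge \Delta)$ and $\ini v = \ini (v \wedge \Delta)$. The identity
$(\phi \cdot v) \wedge \Delta = u_{\phi}^{-1} \, \phi \cdot (v \wedge \Delta)$ shows that $\ord$ is
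$G$-invariant, and that
\begin{equation}
\label{equ:equivariant}
\ini (\phi \cdot v) = j^{1} \phi \cdot \ini v \quad \text{if } j^{1} \phi \text{ is unipotent.}
\end{equation}
Since $D^{+}$ has order zero, the sets $\{ v \in V : \ord v \geq m \}$ are $G$-invariant
$\M$-subspaces. So $\ord$ is constant on $V \setminus \{0\}$ by Lemma \ref{lem:block}. It follows that
the map $\ini$ is additive and injective on $V$. It also satisfies $\ini (fv) = \ini f \, \ini v$ for
$f \in \M$.

Let $J$ be the kernel of the action of $G$ on $V$. It is pro-algebraic by Lemma \ref{lem:lie}(b). It
contains the elements of $G$ with identity linear part, by (\ref{equ:equivariant}). Hence $G/J$ is
identified with the linear algebraic group $H / j^{1} J$. Notice that $J$ acts trivially on $\M$,
because the action on $V$ is semilinear.

\strut

{\it Step 2: the image $U$ of $G^{(2c)}$ in $G/J$ is unipotent and fixes $\M$.} Consider the quotients
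of homogeneous elements of the symmetric algebra of $V$ over $\M$. Those of degree $0$ form a field
$E$, and those of degree $1$ form a one-dimensional $E$-vector space $\Lambda$ that contains $V$. The
field $E$ is purely transcendental of degree $d-1$ over $\M$. Since $c^{+}+d-1 = c-1$, the pair
$(E,\Lambda)$ is a $(c-1)$-line. The group $G/J$ acts faithfully on it.

By Corollary \ref{cor:algebraic}, the closed subgroup $U=(G/J)^{(2c)}$ is unipotent. In particular it
is divisible. We have $2c \geq 2c^{+}+1$, so $U$ acts on $\M$ through a finite group by Lemma
\ref{lem:lie}(c). Therefore $U$ acts trivially on $\M$, and it acts $\M$-linearly on $V$.

\strut

{\it Step 3: $U$ is trivial.} By the Jordan decomposition, each element of $U$ is the class of some
$\phi \in G$ such that $u = j^{1} \phi$ is unipotent. Let $\sum_{k=0}^{d} q_k T^{k} \in \M[T]$ be the
characteristic polynomial of $\phi$ on $V$. We have $q_0 \neq 0$.

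Given $v \in V$, consider $\xi(t) = u^{t} \cdot \ini v$. The matrix $u^{t}$ is polynomial in $t$. So the
coefficients of $\xi(t)$ are rational functions of $t$ over the field $\C(x)$. The Cayley--Hamilton
theorem and (\ref{equ:equivariant}) imply
\[ \sum_{k=0}^{d} (\ini q_k) \, \xi (t+k) = 0 \]
for every integer $t$, and hence identically. Suppose that $\xi$ has a pole $\tau$ in an algebraic
closure of $\C(x)$. We can choose it so that $\tau+1, \tau+2, \hdots$ are not poles. Then only the term
with $k=0$ has a pole at $\tau$, which is absurd. Thus $\xi$ is a polynomial in $t$.

It follows that $(u-1)^{m} \cdot \ini v = 0$ for some $m$. Then $(\phi -1)^{m} \cdot v=0$, since $\ini$
is additive and injective on $V$. So $U$ acts on $V$ by unipotent linear maps. By Kolchin's theorem its
fixed subspace is non-zero. This subspace is $G$-invariant, because $U$ is normal in $G/J$. It is equal
to $V$ by Lemma \ref{lem:block}.
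\end{proof}

\section{Proof of the Main Theorem}
We first bound the number of derived groups needed to become tangent to an invariant foliation. The
upper bound in the Main Theorem corresponds to the zero foliation.

\begin{pro}
\label{pro:tangent}
Let $G$ be a solvable pro-algebraic subgroup of $\diffh{n}$. Let $D$ be a $G$-invariant foliation of
codimension $c$. Then the Lie algebra ${\mathfrak g}_{2c+1}$ of $G^{(2c+1)}$ is contained in $D$.
\end{pro}
\begin{proof}
We argue by induction on $c$. There is nothing to prove if the Lie algebra ${\mathfrak g}$ of $G$ is
contained in $D$. This includes the case $c=0$. Suppose ${\mathfrak g} \not\subset D$. We have
$[{\mathfrak g}, D] \subset D$ by Lemma \ref{lem:lie}(a). So the last term of the derived series of
${\mathfrak g}$ that is not contained in $D$ is a block over $D$. In particular there exists a minimal
block ${\mathfrak a}$. Let $D^{+}$, $c^{+}$ and $V$ be associated with it.

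The induction hypothesis gives ${\mathfrak g}_{2c^{+}+1} \subset D^{+}$. Hence $N=G^{(2c)}$ acts
trivially on $V$ by Proposition \ref{pro:block}. By Lemma \ref{lem:lie}(b), the group $\overline{N}$
acts trivially on $V$ and $[{\mathfrak g}_{2c}, {\mathfrak a}] \subset D$.

Let $Y \in {\mathfrak g}_{2c}$. It belongs to $D^{+}$, because $2c \geq 2c^{+}+1$. It also satisfies
$[Y, {\mathfrak a} + D] \subset D$. Thus $Y+D$ belongs to $V$, and $\phi \cdot Y - Y \in D$ for every
$\phi \in \overline{N}$. Lemma \ref{lem:lie}(d) implies ${\mathfrak g}_{2c+1} \subset D$.
\end{proof}

The existence of groups of derived length $2n+1$ was proved by Rib\'{o}n \cite{Ribon:length}. We give a
short construction so that the proof is complete.

\begin{lem}[\cite{Ribon:length}]
\label{lem:example}
For every $n \geq 2$ there is a solvable subgroup of $\diff{n}$ of derived length $2n+1$.
\end{lem}
\begin{proof}
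Let $\Gamma \subset \mathrm{SL}(2,\C)$ be the binary octahedral group. It satisfies
$\Gamma^{(3)} = \{ \pm \mathrm{Id} \}$. The maps $x \mapsto Ax/(1+\lambda(x))$, where $A \in \Gamma$ and
$\lambda$ is a linear form, are a subgroup of $\diff{2}$ isomorphic to $\C^{2} \rtimes \Gamma$. Its
fourth derived group is $\C^{2}$, so its derived length is $5$.

Let $G \subset \diff{n}$ have derived length $l \geq 1$. Let ${\mathfrak m}$ be the maximal ideal of
$\C\{x_1, \hdots, x_n\}$. Consider the subgroup
\[ \tilde{G} = \{ (x,y) \mapsto (g(x), \exp (a(x)) \, y + b(x)) : g \in G, \ a,b \in {\mathfrak m} \} \]
of $\diff{n+1}$. Clearly $\ell (\tilde{G}) \leq l+2$. Choose $g_j \in G^{(j)} \setminus G^{(j+1)}$ for
$0 \leq j<l$. In the element $\theta = (g_{l-1}-1) \cdots (g_0-1)$ of the group ring of $G$, the
identity has coefficient $\pm 1$. Distinct characters of the multiplicative semigroup
${\mathfrak m} \setminus \{0\}$ are linearly independent. Hence $h = \theta \cdot f$ is non-zero for
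some $f \in {\mathfrak m}$.

By taking successive commutators with $(g_0(x),y), \hdots, (g_{l-1}(x),y)$, we see that
$\tilde{G}^{(l)}$ contains $(x, \exp (h(x)) \, y)$ and $(x, y+h(x))$. These two maps do not commute.
Therefore $\ell (\tilde{G}) = l+2$, and the lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $\ell(\overline{G}) = \ell(G)$, we can suppose that $G$ is pro-algebraic. The foliation $D=0$ is
$G$-invariant and has codimension $n$. Its field of first integrals is $K$, so it has positive order.
Proposition \ref{pro:tangent} gives ${\mathfrak g}_{2n+1}=0$. Then $G^{(2n+1)}$ acts trivially on $K$ by
Proposition \ref{pro:positive}. This means $G^{(2n+1)} = \{ \mathrm{Id} \}$. Together with Lemma
\ref{lem:example}, we obtain $\psi(n)=2n+1$ for every $n \geq 2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birkar}
C. Birkar.
Singularities of linear systems and boundedness of Fano varieties.
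{\em Ann. of Math.} 193 (2021), 347--405.

\bibitem{Borel-Serre}
A. Borel and J.-P. Serre.
Th\'{e}or\`{e}mes de finitude en cohomologie galoisienne.
{\em Comment. Math. Helv.} 39 (1964), 111--164.

\bibitem{Furter-Heden}
J.-P. Furter and I. Hed\'{e}n.
The derived length of subgroups of the Cremona group.
arXiv:2609.08876.

\bibitem{Ghys}
\'{E}. Ghys.
Sur les groupes engendr\'{e}s par des diff\'{e}omorphismes proches de l'identit\'{e}.
{\em Bol. Soc. Brasil. Mat.} 24 (1993), 137--178.

\bibitem{Haution:fixed}
O. Haution.
Fixed point theorems involving numerical invariants.
{\em Compos. Math.} 155 (2019), 260--288.

\bibitem{Haution:essential}
O. Haution.
Essential $p$-dimension and Chern numbers.
arXiv:2608.08877.

\bibitem{Hirzebruch}
F. Hirzebruch.
{\em Topological methods in algebraic geometry}.
Third edition, Springer, 1966.

\bibitem{Huppert}
B. Huppert.
{\em Endliche Gruppen I}.
Springer, 1967.

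\bibitem{Ilya-Yako}
Yu. Ilyashenko and S. Yakovenko.
{\em Lectures on analytic differential equations}.
Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

\bibitem{Karpenko-Merkurjev}
N. Karpenko and A. Merkurjev.
Essential dimension of finite $p$-groups.
{\em Invent. Math.} 172 (2008), 491--508.

\bibitem{Kollar-Zhuang}
J. Koll\'{a}r and Z. Zhuang.
Essential dimension of isogenies.
arXiv:2402.15362.

\bibitem{Manz-Wolf}
O. Manz and T. R. Wolf.
{\em Representations of solvable groups}.
London Math. Soc. Lecture Note Series 185, Cambridge University Press, 1993.

\bibitem{Martelo-Ribon}
M. Martelo and J. Rib\'{o}n.
Derived length of solvable groups of local diffeomorphisms.
{\em Math. Ann.} 358 (2014), 701--728.

\bibitem{Mostow}
G. D. Mostow.
Fully reducible subgroups of algebraic groups.
{\em Amer. J. Math.} 78 (1956), 200--221.

\bibitem{Newman}
M. F. Newman.
The soluble length of soluble linear groups.
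{\em Math. Z.} 127 (1972), 59--70.

\bibitem{Prokhorov-Shramov}
Yu. Prokhorov and C. Shramov.
Jordan property for Cremona groups.
{\em Amer. J. Math.} 138 (2016), 403--418.

\bibitem{Ribon:intersection}
J. Rib\'{o}n.
Boundness of intersection numbers for actions by two-dimensional biholomorphisms.
arXiv preprint, 2018.

\bibitem{Ribon:length}
J. Rib\'{o}n.
The solvable length of groups of local diffeomorphisms.
{\em J. Reine Angew. Math.} 752 (2019), 105--139.

\bibitem{Suprunenko}
D. A. Suprunenko.
{\em Matrix groups}.
Translations of Mathematical Monographs 45, Amer. Math. Soc., 1976.

\end{thebibliography}
\end{document}
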